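\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.2em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries\itshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\map}{map}
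\DeclareMathOperator{\thick}{thick}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title[Enhancements encode every constraint problem]{Enhancements of triangulated categories\\ encode every constraint problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
To every constraint satisfaction problem we attach a triangulated category over a given field, which is algebraic if the problem has a solution and is not topological otherwise.
It follows that the countable algebraic triangulated categories form a complete analytic set, and that algebraicity can be tested on a closed unbounded family of subcategories of size $<\kappa$ exactly when $\kappa$ is supercompact.
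\end{abstract}
\maketitle

\section{Introduction and main result}

A triangulated category is \emph{algebraic} if it has a dg enhancement, and \emph{topological} if it is equivalent to a full triangulated subcategory of the homotopy category of a stable model category.
Verdier's axioms imply neither property.
This was shown by Muro, Schwede and Strickland \cite{MSS}, and over a field by Rizzardo and Van den Bergh \cite{RVdB}.
Further examples come from the work of D\'iaz Cabrera and Muro \cite{DM} and of He and Le \cite{HL}.
Muro has described the first obstructions to the existence of an enhancement \cite{Muro}.

Following Zhang \cite{Zhang}, a triangulated category is \emph{$\theta$-dg enhanced} if any fewer than $\theta$ of its objects generate an algebraic thick subcategory.
Zhang constructed, for each infinite $\theta$, an uncountable $\theta$-dg enhanced category which is not topological, and deduced that diagram-extension axioms of bounded size characterise neither class.
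Two questions remain.
How complicated is it to have an enhancement, in particular for a countable category?
Is there any local-to-global principle for enhancements, if one also allows subcategories which are not full?

We answer both by showing that the existence of an enhancement is a universal problem.
A \emph{partitioned graph} $\Gamma$ consists of a family $(X_v)_{v\in V}$ of disjoint sets and a symmetric irreflexive relation $\sim$ on $X=\bigcup_vX_v$, such that distinct elements of one $X_v$ are adjacent.
A \emph{transversal} is a choice of pairwise nonadjacent vertices $x_v\in X_v$, one for each $v\in V$.
Every constraint satisfaction problem, of any cardinality, asks for a transversal of such a graph.
So does every existential second-order property of a structure (Subsection~\ref{subsec_graphs}).

\begin{maintheorem}
Let $k$ be a field and $\theta$ an infinite regular cardinal.
There is an explicit construction $\Gamma\mapsto\cT(\Gamma)$, from partitioned graphs to small $k$-linear triangulated categories, with the following properties.
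\begin{enumerate}
\item\label{main_equiv} For every $\Gamma$,
\[
\Gamma\text{ has a transversal}\iff\cT(\Gamma)\text{ is algebraic over }k\iff\cT(\Gamma)\text{ is topological}.
\]
\item\label{main_local} Every $\cT(\Gamma)$ is $\theta$-dg enhanced over $k$.
\item\label{main_finitary} Let $\theta=\aleph_0$. Subgraphs $\Gamma'\subseteq\Gamma$ give triangulated subcategories $\cT(\Gamma')\subseteq\cT(\Gamma)$, compatibly with further inclusions. The category $\cT(\Gamma)$ is the union of the $\cT(\Gamma')$ with $\Gamma'$ finite, and these have cardinality $|k|+\aleph_0$.
\end{enumerate}
For $\theta=\aleph_0$ there is also a variant $\cT^\sharp(\Gamma)$ which satisfies \textup{(\ref{main_equiv})} and \textup{(\ref{main_finitary})} and has a classical generator.
\end{maintheorem}

In the three corollaries, $k$ is a countable field, categories are $k$-linear, and algebraic means algebraic over $k$.
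The first determines the complexity of the problem exactly.

\begin{corollary}\label{cor_analytic}
In the standard Borel space of countable triangulated categories, the algebraic ones and the topological ones both form complete analytic sets.
Every Borel set containing the algebraic ones also contains a nontopological $\aleph_0$-dg enhanced category, and a nontopological category with a classical generator.
\end{corollary}

Thus no countable list of first-order axioms, and no sentence of $L_{\omega_1\omega}$, characterises either class, even among countable categories with one generator.

For a regular uncountable cardinal $\kappa$, call $\cT$ \emph{$\kappa$-almost algebraic} if it has a closed unbounded family of algebraic triangulated subcategories of cardinality $<\kappa$, not necessarily full.
The second corollary says exactly when this local condition is sufficient.

\begin{corollary}\label{cor_supercompact}
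For a regular uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is supercompact;
\item every small $\kappa$-almost algebraic triangulated category is algebraic;
\item every small $\kappa$-almost algebraic triangulated category is topological.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor_CH}
Let $X_v=\{v\}\times\omega_1$ for $v\in\mathbb R$, two vertices being adjacent when they agree in exactly one coordinate.
Then $\cT(\Gamma)$ is algebraic if the continuum hypothesis holds, and is not topological if it fails.
\end{corollary}

\begin{remark}
The main theorem of \cite{Zhang} follows from the case of a graph with one empty part.
Given a nonzero commutative ring $R_0$, take for $k$ a residue field of $R_0$, enlarge $\theta$ to a regular cardinal, and form $\cT(\Gamma)\times\operatorname{Perf}(R_0)$.
Our categories are not Hom-finite and do not have infinite coproducts, and we claim nothing about those two classes.
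\end{remark}

\medskip

Here is the idea, together with its sources.
We glue two copies of a rational function field $K$ along a dg bimodule.
The triangulated category sees the cohomology of the bimodule, but not a certain operation $D$ on it.
Gluings of this kind were used by Rizzardo, Symons and Van den Bergh to produce nonunique enhancements \cite{RSV}; see also \cite{PP}.
Over a polynomial ring, Koszul complexes do see $D$.
This contrast between a polynomial ring and its fraction field is taken from \cite{RVdB}.
We then join many such pieces by means of almost constant families, an idea taken from \cite{Zhang}.

The new point is that $D$ is treated as an unknown.
The pieces impose arbitrary linear conditions on $D$, and every enhancement forces the quadratic equation $D\wedge D=0$.
Together these express that $\Gamma$ has a transversal.
The set-theoretic part of Corollary~\ref{cor_supercompact} follows Magidor's characterisation of supercompactness by reflection \cite{Magidor}.

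Section~\ref{sec_prelim} collects the background.
Section~\ref{sec_main} gives an outline and then proves the Main Theorem, and Section~\ref{sec_cor} derives the corollaries.

\section{Preliminaries}\label{sec_prelim}

Fix a field $k$, and write $\otimes=\otimes_k$.
Complexes are graded cohomologically.
We write $\cHom$ for morphism complexes in dg categories, and $\map$ for mapping spectra in stable $\infty$-categories.

\subsection{Triangulated categories and enhancements}

A small $k$-linear triangulated category is \emph{algebraic over $k$} if it is $k$-linearly triangle equivalent to $H^0$ of a pretriangulated dg category over $k$.
A \emph{classical generator} of $\cT$ is an object $A$ with $\thick(A)=\cT$.
We use three standard facts.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*,leftmargin=2.8em]
\item\label{F1} Products, full triangulated subcategories and idempotent completions of algebraic categories are algebraic; see \cite[\S4]{Keller}. Hence the thick closure of an algebraic full triangulated subcategory is algebraic.
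\item\label{F2} A small algebraic category is topological; use its category of dg modules \cite[\S3]{Keller}.
\item\label{F3} A small triangulated category is topological if and only if it has a fully faithful triangle functor to the homotopy category of a small stable $\infty$-category. See \cite[Remark~2.13]{BGT} for one direction, and apply \cite[Proposition~A.3.7.6]{HTT} to the Ind-completion for the other.
\end{enumerate}

A \emph{triangulated subcategory} of $\cT$ need not be full.
It is a $k$-linear subcategory, closed under the shift, which is triangulated by those of its triangles that are distinguished in $\cT$.

\subsection{Twisted complexes}

For a dg category $\cA$, let $\Tw\cA$ be the pretriangulated dg category of twisted complexes \cite{BK}.
An object is a finite formal sum of shifted objects of $\cA$, with a matrix $q$ of degree one such that $dq+q^2=0$.
We require $q$ to be strictly triangular for some ordering of the summands.
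The shift is an automorphism of $\Tw\cA$.
A dg functor $\cA\to\cA'$ induces a dg functor $\Tw\cA\to\Tw\cA'$ which commutes strictly with shifts.
All triangle functors constructed below commute strictly with shifts.

\subsection{Homotopy fixed points}

Let $G$ be the free abelian group on $t_1,\ldots,t_{10}$.
Its cohomology ring, with coefficients in $\mathbb Z$ or in $k$, is the exterior algebra on classes $\iota_1,\ldots,\iota_{10}$ of degree one.
Put
\[
W=H^5(G;k),\qquad r=\dim_kW=252.
\]
A basis of $W$ is given by the products $\iota_\alpha$, where $\alpha$ runs through the five-element subsets of $\{1,\ldots,10\}$.
The product $W\times W\to H^{10}(G;k)=k$ is a perfect pairing.

\begin{lemma}\label{lem_hfp}
Let $Y$ be a spectrum with a homotopy coherent $G$-action.
Assume that $\pi_dY=0$ for $d\notin\{0,4,8\}$ and that $G$ acts trivially on $\pi_*Y$.
There is an additive map
\[
\delta_Y=\sum_\alpha\iota_\alpha\otimes\delta_\alpha:\pi_dY\longrightarrow H^5(G;\mathbb Z)\otimes_{\mathbb Z}\pi_{d+4}Y,
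\]
natural for $G$-maps, with the following properties.
\begin{enumerate}
\item $\sum_{\alpha,\beta}\iota_\alpha\iota_\beta\otimes\delta_\alpha\delta_\beta=0$.
\item If $\pi_*Y$ is concentrated in degrees $d$ and $d+4$, then the image of $\pi_d(Y^{hG})\to\pi_dY$ is the kernel of $\delta_Y$ on $\pi_dY$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy fixed point spectral sequence has $E_2^{s,d}=H^s(G;\mathbb Z)\otimes_{\mathbb Z}\pi_dY$.
It converges strongly, because $BG$ is a torus.
For degree reasons $d_2=d_3=d_4=0$.
Let $\delta_Y$ be $d_5$ on the line $s=0$.
In the situation of (2) there are no later differentials, which proves (2).

The spectral sequence is a module over that of the sphere spectrum with trivial action.
There each $\iota_j$ is a permanent cycle, as it comes from a map $BG\to S^1$.
Hence $d_5(\iota_\beta\otimes y)=-\iota_\beta\cdot d_5(y)$ for $y\in\pi_*Y$, and (1) is the equation $d_5d_5=0$.
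\end{proof}

\subsection{Partitioned graphs}\label{subsec_graphs}

A \emph{subgraph} of $\Gamma$ is given by a subset $V'\subseteq V$ and subsets $X'_v\subseteq X_v$ for $v\in V'$, with the induced adjacency.
It is \emph{finite} if $V'$ and all $X'_v$ are finite.
Parts may be empty.

Consider a set of variables, each with a set of possible values, and a set of constraints, each involving finitely many variables.
Let $V$ be the set of finite sets of variables.
Let $X_v$ consist of the assignments on $v$ which satisfy all constraints on variables in $v$.
Two assignments are adjacent if they disagree on a common variable.
The transversals of this graph are exactly the solutions of the problem.

By Skolemisation, an existential second-order sentence is equivalent, on structures with at least two elements, to one of the form $\exists f_1\cdots\exists f_n\,\forall\bar x\,\psi$.
Here $\psi$ is quantifier-free, and the $f_j$ are applied only to variables.
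On a given structure this is a constraint problem whose variables are the values of the $f_j$.

\section{The main construction}\label{sec_main}

\subsection{Outline}

Fix $\theta$ and $\Gamma$.
Put $R=k[G]=k[t_1^{\pm1},\ldots,t_{10}^{\pm1}]$, and let $K$ be its fraction field.

\paragraph{The equations.}
Subsection~\ref{subsec_twists} builds from $\Gamma$ a graded vector space $N$ with subspaces $Z_\xi$, indexed by a set $\Xi$ with two distinguished elements $+$ and $-$.
A \emph{twist} is a map $D:N\to W\otimes N$ of degree $-4$ with $D\wedge D=0$.
The graph has a transversal exactly when some twist preserves all $Z_\xi$ and is nondegenerate on $N/Z_+$ and $N/Z_-$.

\paragraph{The pieces.}
Subsection~\ref{subsec_core} defines a triangulated category $\cH(N)$, functorial in $N$, such that every twist gives a dg enhancement of it.
Subsection~\ref{subsec_rigid} enlarges $\cH(N/Z_\pm)$ to a category which detects nondegeneracy.

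\paragraph{The category $\cT(\Gamma)$.}
We take $\theta$ copies of the piece attached to each $\xi$.
An object of $\cT(\Gamma)$ is an object of $\cH(N)$ together with an object in each copy, almost always the induced one.
A solution $D$ enhances all the pieces compatibly, and so enhances $\cT(\Gamma)$.

\paragraph{The obstruction.}
In any topological realisation, $G$ acts on the mapping spectrum between two particular objects, and Lemma~\ref{lem_hfp} produces a twist over $K$.
It is compatible with almost all copies, hence with some copy of each piece.
So it solves the equations.

\subsection{Transversals as twists}\label{subsec_twists}

Our graded spaces have the form $N=N_0\oplus N_1\oplus N_2$, with $N_j$ in degree $-4j$.
We call $j$ the \emph{level}.

\begin{definition}
Let $S$ be a commutative $k$-algebra.
An \emph{$S$-twist} on $N$ is an $S$-linear map $D=\sum_\alpha\iota_\alpha\otimes D_\alpha:S\otimes N\to W\otimes S\otimes N$ which raises the level by one and satisfies
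\begin{equation}\label{eq_twist}
D\wedge D:=\sum_{\alpha,\beta}\iota_\alpha\iota_\beta\otimes D_\alpha D_\beta=0.
\end{equation}
A \emph{twist} is a $k$-twist.
A graded subspace $Z\subseteq N$ is \emph{stable} if every $D_\alpha$ preserves $S\otimes Z$.
If $N$ is concentrated in levels $j$ and $j+1$, then $D$ is \emph{nondegenerate} if $S\otimes N_j\to W\otimes S\otimes N_{j+1}$ is bijective.
\end{definition}

Choose bases $w_1,\ldots,w_r$ and $w'_1,\ldots,w'_r$ of $W$ such that $w_lw'_m$ is $1$ for $l=m$ and $0$ otherwise.

The space $N=N(\Gamma)$ will be a direct sum of \emph{blocks}.
An \emph{entry of level $j$} in a block is a pair $\varepsilon=(u,\varphi)$, where $u$ is a vector of level $j$ and $\varphi$ is a linear form on level $j+1$ of that block.
We extend $\varphi$ by zero to the other blocks.
The \emph{value} of an $S$-twist $D$ at $\varepsilon$ is
\[
D(\varepsilon)=(1\otimes\varphi)(Du)\in W\otimes S.
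\]
The following table gives bases of the first blocks and names some entries.
A star denotes a coordinate form, and $\Sigma$ is the sum of all coordinates.
\[
\begin{array}{l|ccc|l}
\text{block}&\text{level }0&\text{level }1&\text{level }2&\text{entries}\\ \hline
N^+&f_1,\ldots,f_r&g&&c_l=(f_l,g^*)\\
N^-&&f'_1,\ldots,f'_r&g'&c'_l=(f'_l,g'^*)\\
N^{v,+}\ (v\in V)&e_v&X_v&&a_x=(e_v,x^*),\ a_v=(e_v,\Sigma)\\
N^{v,-}\ (v\in V)&&e'_v&X_v&b_x=(e'_v,x^*),\ b_v=(e'_v,\Sigma)
\end{array}
\]
The \emph{standard twists} on $N^\pm$ are $D^+f_l=w_l\otimes g$ and $D^-f'_l=w'_l\otimes g'$.
They are nondegenerate.

A \emph{test} is one of the ordered pairs of entries
\[
(a_x,c'_l),\quad(c_l,b_x)\qquad(x\in X,\ l\geq2),\qquad\qquad(a_x,b_y)\qquad(x\sim y).
\]
For each test $\tau$ we add a block $N^\tau$ with one basis vector in each level.
Let $p_\tau$ and $q_\tau$ be its coordinate entries of levels $0$ and $1$.
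On this block, equation \eqref{eq_twist} says that $D(p_\tau)D(q_\tau)=0$.
This completes the definition of $N$.

A \emph{link} is one of the following pairs of entries:
\[
(a_v,c_1),\quad(b_v,c'_1)\qquad(v\in V),\qquad\qquad(p_\tau,\varepsilon),\quad(q_\tau,\varepsilon')\qquad(\tau=(\varepsilon,\varepsilon')\text{ a test}).
\]
The two entries of a link have the same level and lie in different blocks.

Let $\Xi$ consist of all blocks, all links, and two further symbols $+$ and $-$.
For $\xi\in\Xi$ define a graded subspace $Z_\xi\subseteq N$ as follows.
If $\xi$ is a block, then $Z_\xi$ is that block.
The space $Z_\pm$ is the sum of all blocks other than $N^\pm$, so that $N/Z_\pm=N^\pm$.
For a link $\xi=((u,\varphi),(u',\varphi'))$ of level $j$, put
\[
Z_\xi=k(u+u')\oplus\ker(\varphi-\varphi':N_{j+1}\to k)\oplus\bigoplus_{l>j+1}N_l.
\]
This space is stable exactly when $\varphi-\varphi'$ vanishes on $D(u+u')$.
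If all blocks are stable, this means that $D$ has equal values at the two entries of the link.

\begin{proposition}\label{prop_encoding}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ has a transversal, then $N$ has a twist for which all $Z_\xi$ are stable and which induces $D^\pm$ on $N^\pm$.
\item Suppose that $N$ has a $K$-twist for which all $Z_\xi$ are stable and which is nondegenerate on $N^+$ and $N^-$. Then $\Gamma$ has a transversal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(x_v)$ be a transversal.
Define $D$ blockwise.
Take $D^\pm$ on $N^\pm$, and put $De_v=w_1\otimes x_v$ and $De'_v=w'_1\otimes x_v$.
For a test $\tau=(\varepsilon,\varepsilon')$, put $D(p_\tau)=D(\varepsilon)$ and $D(q_\tau)=D(\varepsilon')$.
Linked entries then have equal values.

It remains to check that $D(\varepsilon)D(\varepsilon')=0$ for each test.
For the first two kinds of test this follows from $w_1w'_l=0=w_lw'_1$ for $l\geq2$.
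For the third it holds because two adjacent vertices are never both chosen.

(2) Write $A_x,B_x,C_l,C'_l\in W\otimes K$ for the values at $a_x,b_x,c_l,c'_l$.
Nondegeneracy says that $(C_l)$ and $(C'_l)$ are bases of $W\otimes K$.
For each $v$, only finitely many $A_x$ and $B_x$ with $x\in X_v$ are nonzero.
The links and \eqref{eq_twist} give
\[
\sum_{x\in X_v}A_x=C_1,\qquad\sum_{x\in X_v}B_x=C'_1,\qquad A_xC'_l=0=C_lB_x\ \ (l\geq2),\qquad A_xB_y=0\ \ (x\sim y).
\]
We may assume that $V\neq\varnothing$.
Since the pairing is perfect, the orthogonal of $C'_2,\ldots,C'_r$ is a line.
It contains all $A_x$, hence also $C_1$.
So $A_x\in KC_1$ and $C_1C'_1\neq0$.
In the same way $B_y\in KC'_1$.
Therefore $A_xB_y\neq0$ whenever $A_x\neq0$ and $B_y\neq0$, and such $x,y$ are not adjacent.

For each $v$, choose $x_v,y_v\in X_v$ with $A_{x_v}\neq0$ and $B_{y_v}\neq0$.
Distinct elements of $X_v$ are adjacent, so $x_v=y_v$.
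Hence $(x_v)$ is a transversal.
\end{proof}

\subsection{A triangulated category which forgets the twist}\label{subsec_core}

In this subsection $N$ is any graded space with three levels, and $D$ is a twist on it.

Let $\Lambda$ be the exterior algebra on $\eta_1,\ldots,\eta_{10}$, of degree $-1$.
Let $\iota_j$ act on $\Lambda$ as $\partial/\partial\eta_j$.
For $S,S'\in\{R,K\}$, put
\[
M_{S',S}=S'\otimes S\otimes\Lambda\otimes N,\qquad d=d_0+\sum_\alpha\iota_\alpha\otimes D_\alpha,\qquad d_0=\sum_{j}(t_j\otimes1-1\otimes t_j)\,\iota_j.
\]
The two summands of $d$ have degree one and anticommute, and the second has square zero by \eqref{eq_twist}.
So $M_{S',S}$ is a dg $S'$-$S$-bimodule.

Let $F_p\subseteq M_{S',S}$ be the part of exterior degree $\leq p$.
It is a dg subbimodule.
The twist lowers exterior degree by five, so \emph{$F_p$ does not depend on $D$ when $p\leq4$}.

\begin{lemma}\label{lem_koszul}
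Let $M=M_{S',S}$ and $p\geq0$.
\begin{enumerate}
\item The map $H^*(F_p)\to H^*(M)$ is surjective.
\item Every element of its kernel vanishes in $H^*(F_{p+1})$.
\item The inclusion of $F_0$ induces $(S'\otimes_RS)\otimes N\cong H^*(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S'\otimes S$ is a localisation of $R\otimes R$.
Hence $(S'\otimes S\otimes\Lambda,d_0)$ is the Koszul resolution of $S'\otimes_RS$.

Let $n\geq-1$, with $F_{-1}=0$.
We claim that $dz\in F_n$ implies $z\in F_{n+1}+dM$.
Let $z_s$ be the component of $z$ of highest exterior degree, and suppose that $s>n+1$.
The component of $dz$ of exterior degree $s-1$ is $d_0z_s$, and it vanishes.
So $z_s=d_0u$ for some $u$ of exterior degree $s+1$, and $z-du\in F_{s-1}$.
Induction proves the claim.

The case $n=-1$ gives (1), and the case $n=p$ gives (2).
In particular $H^*(M)=F_0/dF_1=F_0/d_0F_1$, which is (3).
\end{proof}

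\begin{definition}
The dg category $\cB(N,D)$ has four objects $P_R,P_K,Q_R,Q_K$.
For $S,S'\in\{R,K\}$ put $\cHom(P_S,Q_{S'})=M_{S',S}$.
If $S\subseteq S'$, put
\[
\cHom(P_{S'},P_S)=S'=\cHom(Q_S,Q_{S'}),
\]
in degree zero.
All other morphism complexes are zero, and composition is multiplication.

Let $\cA(N,D)$ be the full subcategory on $P=P_K$ and $Q=Q_K$.
Replacing $M_{K,K}$ by $F_p$ gives dg subcategories $\cA_0\subseteq\cA_1\subseteq\cdots\subseteq\cA(N,D)$.
Put
\[
\cK_p=H^0\Tw\cA_p,\qquad\cK=H^0\Tw\cA(N,D).
\]
\end{definition}

\begin{lemma}\label{lem_approx}
Let $p\geq0$, and let $A,B$ be objects of $\cK_p$.
\begin{enumerate}
\item The functor $\cK_0\to\cK$ is essentially surjective.
\item The map $\Hom_{\cK_{p+1}}(A,B)\to\Hom_\cK(A,B)$ is surjective.
\item A morphism $A\to B$ of $\cK_p$ which vanishes in $\cK$ vanishes in $\cK_{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_\infty=M_{K,K}$ and $\cK_\infty=\cK$.
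A twisted complex over $\cA_p$ is the same as a triple $(U,U',q)$.
Here $U$ and $U'$ are bounded complexes of finite-dimensional $K$-spaces, formed by the copies of $P$ and of $Q$, and $q$ is a cycle of degree one in $U'\otimes_KF_p\otimes_KU^\vee$.
By the K\"unneth formula, parts (1) and (2) of Lemma~\ref{lem_koszul} remain true after tensoring on both sides with such complexes.

In particular, any $q$ is cohomologous to a cycle $q_0$ with entries in $F_0$.
If $h$ bounds the difference, then $1\pm h$ is an isomorphism between $(U,U',q)$ and $(U,U',q_0)$.
This proves (1).

Now let $A=(U,U',q)$ and $B=(\tilde U,\tilde U',\tilde q)$.
For $p\leq n\leq\infty$, the morphism complex from $A$ to $B$ has the subcomplex $Y_n=\tilde U'\otimes_KF_n\otimes_KU^\vee$.
The quotient $C=\cHom_K(U,\tilde U)\oplus\cHom_K(U',\tilde U')$ does not depend on $n$.
We obtain exact sequences, natural in $n$:
\[
H^{-1}C\xrightarrow{\ \partial\ }H^0Y_n\longrightarrow\Hom_{\cK_n}(A,B)\longrightarrow H^0C\xrightarrow{\ \partial\ }H^1Y_n.
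\]

For (2), let $f\in\Hom_\cK(A,B)$ have image $c\in H^0C$.
The class $\partial c\in H^1Y_p$ vanishes in $H^1Y_\infty$, hence in $H^1Y_{p+1}$.
So $c$ lifts to a morphism $f'$ of $\cK_{p+1}$.
The difference $f-f'$ comes from $H^0Y_\infty$, and $H^0Y_{p+1}\to H^0Y_\infty$ is surjective.

For (3), the given morphism has zero image in $H^0C$, so it comes from some $y\in H^0Y_p$.
The image of $y$ in $H^0Y_\infty$ is $\partial c$ for some $c\in H^{-1}C$.
Then $y-\partial c$ vanishes in $H^0Y_\infty$, hence in $H^0Y_{p+1}$.
So the morphism vanishes in $\cK_{p+1}$.
\end{proof}

\begin{definition}
The category $\cH(N)$ has the objects of $\cK_0$, and
\[
\Hom_{\cH(N)}(A,B)=\operatorname{im}\bigl(\Hom_{\cK_1}(A,B)\to\Hom_{\cK_2}(A,B)\bigr).
\]
It inherits composition and shift from $\cK_2$.
A triangle is \emph{distinguished} if its image in $\cK_3$ is distinguished.
\end{definition}

Only $F_0,\ldots,F_3$ occur here, so the definition does not involve $D$.

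\begin{proposition}\label{prop_core}
The category $\cH(N)$ is triangulated, and for every twist $D$ the natural functor
\[
e_D:\cH(N)\longrightarrow H^0\Tw\cA(N,D)
\]
is a triangle equivalence.
A graded linear map $\pi:N\to N'$ induces a triangle functor $\cH(\pi)$, strictly functorially in $\pi$.
If $\pi$ intertwines twists $D$ and $D'$, then it induces a dg functor $\pi_*:\Tw\cA(N,D)\to\Tw\cA(N',D')$, and $H^0(\pi_*)\circ e_D=e_{D'}\circ\cH(\pi)$.
\end{proposition}

\begin{proof}
The three parts of Lemma~\ref{lem_approx} show that $e_D$ is essentially surjective, full and faithful.
It preserves distinguished triangles, because $\cK_3\to\cK$ is a triangle functor.

Conversely, let $A\xrightarrow fB\xrightarrow gC\xrightarrow hA[1]$ be a triangle of $\cH(N)$ which is distinguished in $\cK$.
Represent its maps in $\Tw\cA_1$, and form there the cone triangle $A\xrightarrow fB\xrightarrow{g'}C'\xrightarrow{h'}A[1]$.
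In $\cK$ there are morphisms $u:C'\to C$ and $u':C\to C'$ with
\[
uu'=1,\qquad u'u=1,\qquad ug'=g,\qquad hu=h'.
\]
By Lemma~\ref{lem_approx}(2), $u$ and $u'$ lift to $\cK_2$.
By Lemma~\ref{lem_approx}(3), the four equations hold in $\cK_3$.
So the triangle is distinguished in $\cH(N)$.

Thus $e_D$ is an equivalence which preserves and reflects distinguished triangles.
Taking $D=0$ shows that $\cH(N)$ is triangulated.
The functors induced by $\pi$ are obtained by applying $\pi$ to the tensor factor $N$, and the remaining assertions are immediate.
\end{proof}

\subsection{Two categories which remember the twist}\label{subsec_rigid}

Put
\[
\cT_\pm=H^0\Tw\cB(N^\pm,D^\pm).
\]
By Proposition~\ref{prop_core}, $e_{D^\pm}$ gives a fully faithful triangle functor $\cH(N^\pm)\to\cT_\pm$.

Let $\bar P$ and $\bar Q$ be the Koszul complexes of $t_1-1,\ldots,t_{10}-1$ on $P_R$ and on $Q_R$, regarded as twisted complexes.
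Regard $k$ as an $R$-module by the augmentation $t_l\mapsto1$.
Then $\Hom^*(P_R,\bar P)$ and $\Hom^*(Q_R,\bar Q)$ are both $k$, in degree zero.

\begin{lemma}\label{lem_detect}
Let $j$ and $j+1$ be the two levels of $N^\pm$.
Restriction along the canonical map $P_R\to\bar P$ gives the zero map
\[
\Hom_{\cT_\pm}(\bar P[4j],\bar Q)\longrightarrow\Hom_{\cT_\pm}(P_R[4j],\bar Q).
\]
\end{lemma}

\begin{proof}
The bimodule $M_{R,R}$ is a bounded complex of free left $R$-modules.
So the right dg $R$-module $\cHom(P_R,\bar Q)$ is quasi-isomorphic to $\bar M=k\otimes_RM_{R,R}$.
The map in the statement is therefore
\[
\Hom_{D(R)}(k[4j],\bar M)\longrightarrow H^{-4j}(\bar M).
\]
Let $F=R\otimes\Lambda$, with differential $\sum_l(1-t_l)\iota_l$.
This is a free resolution of $k$, and the operators $\iota_\alpha$ represent a basis of $\Ext^5_R(k,k)$.
Identify this group with $W$.
There is an exact sequence
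\[
0\longrightarrow F\otimes N^\pm_{j+1}\longrightarrow\bar M\longrightarrow F\otimes N^\pm_j\longrightarrow0,
\]
whose connecting morphism is $D^\pm$, up to sign.

A morphism $k[4j]\to\bar M$ projects to an element $u\in N^\pm_j$, which is also its image in $H^{-4j}(\bar M)=N^\pm_j$.
The connecting morphism kills $u$, so $D^\pm u=0$ in $W\otimes N^\pm_{j+1}$.
Since $D^\pm$ is nondegenerate, $u=0$.
\end{proof}

\subsection{Construction of \texorpdfstring{$\cT(\Gamma)$}{T(Gamma)}}\label{subsec_glue}

A subset of an index set $I$ is \emph{small} if it has cardinality $<\theta$, and \emph{almost all} means all outside a small subset.

Let $\Phi_i:\cT_\infty\to\cT_i$, for $i\in I$, be triangle functors which commute strictly with shifts.
Their \emph{gluing} is the subcategory of $\cT_\infty\times\prod_{i\in I}\cT_i$ consisting of the objects $A$ and the morphisms $f$ such that
\[
A_i=\Phi_iA_\infty,\qquad f_i=\Phi_if_\infty\qquad\text{for almost all }i.
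\]
A triangle is distinguished if all its components are.

For small $J\subseteq I$, the objects and morphisms satisfying these equations outside $J$ form a copy of the triangulated category $\cT_\infty\times\prod_{i\in J}\cT_i$.
The gluing is the directed union of these stages along triangle functors.
Each instance of an axiom involves finitely many objects and morphisms, so the gluing is triangulated.

There is a triangle functor $\Delta:A\mapsto(A,(\Phi_iA)_i)$ from $\cT_\infty$ to the gluing.
For $B\in\cT_i$, let $B^{(i)}$ be the family with $B$ at $i$ and zero elsewhere.
The functor $B\mapsto B^{(i)}$ is a fully faithful triangle functor.

\begin{definition}\label{def_T}
Let $N=N(\Gamma)$, $I=\Xi\times\theta$ and $\cT_\infty=\cH(N)$.
For $i=(\xi,\nu)\in I$, put $N^i=N/Z_\xi$, and let $\pi_i:N\to N^i$ be the projection.
\begin{enumerate}
\item If $\xi\neq\pm$, put $\cT_i=\cH(N^i)$ and $\Phi_i=\cH(\pi_i)$.
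\item If $\xi=\pm$, put $\cT_i=\cT_\pm$, and let $\Phi_i$ be $\cH(\pi_i)$ followed by $\cH(N^\pm)\to\cT_\pm$. We call such an index \emph{rigid}.
\end{enumerate}
The category $\cT(\Gamma)$ is the gluing of the functors $\Phi_i$.
\end{definition}

\subsection{Dg enhancements}\label{subsec_dg}

\begin{lemma}\label{lem_glue}
Let $\varphi_i:\cE_\infty\to\cE_i$ be dg functors between pretriangulated dg categories.
Let $e_\infty:\cT_\infty\to H^0\cE_\infty$ and $e_i:\cT_i\to H^0\cE_i$ be triangle equivalences such that $H^0(\varphi_i)\circ e_\infty=e_i\circ\Phi_i$ as triangle functors.
Then the gluing of the $\Phi_i$ is algebraic.
\end{lemma}

\begin{proof}
The dg categories $\cE_\infty\times\prod_{i\in J}\cE_i$, for $J$ small, form a directed system.
Its transition functors use $\varphi_i$ to fill in the new components.
The colimit is pretriangulated, and $H^0$ commutes with products and filtered colimits.
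The given equivalences define equivalences at every stage, and these commute with the transition functors.
So they induce a triangle equivalence of the colimits.
\end{proof}

\begin{proposition}\label{prop_algebraic}
If $\Gamma$ has a transversal, then $\cT(\Gamma)$ is algebraic over $k$.
\end{proposition}

\begin{proof}
Take $D$ from Proposition~\ref{prop_encoding}(1).
It induces a twist $D_i$ on each $N^i$, which is $D^\pm$ when $i$ is rigid.
Put $\cE_\infty=\Tw\cA(N,D)$.
Put $\cE_i=\Tw\cB(N^\pm,D^\pm)$ for rigid $i$, and $\cE_i=\Tw\cA(N^i,D_i)$ otherwise.
Let $\varphi_i$ be induced by $\pi_i$.
By Proposition~\ref{prop_core}, Lemma~\ref{lem_glue} applies.
\end{proof}

\begin{proposition}\label{prop_local}
For every $\Gamma$, the category $\cT(\Gamma)$ is $\theta$-dg enhanced over $k$.
\end{proposition}

\begin{proof}
Consider fewer than $\theta$ objects.
As $\theta$ is regular, there is a small set $J$ such that all of them satisfy $A_i=\Phi_iA_\infty$ for $i\notin J$.

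Let $\cT'$ be the gluing of the functors $\cH(\pi_i):\cH(N)\to\cH(N^i)$ for $i\in I\setminus J$.
It is algebraic, by Lemma~\ref{lem_glue} applied with the zero twist everywhere.
Hence $\cT'\times\prod_{i\in J}\cT_i$ is algebraic.
Since $\cH(N^\pm)\to\cT_\pm$ is fully faithful, this product embeds as a full triangulated subcategory of $\cT(\Gamma)$.
Its image contains the given objects, and we conclude by (\ref{F1}).
\end{proof}

\subsection{The topological obstruction}\label{subsec_obstruction}

Suppose that $\cT(\Gamma)$ is topological.
By (\ref{F3}), we may regard it as a full triangulated subcategory of the homotopy category of a stable $\infty$-category $\cC$.

Let $\mathcal P\subseteq\cC$ be the full subcategory on $\Delta P$, the objects $P^{(i)}$ for $i\in I$, and the objects $P_R^{(i)}$ for rigid $i$.
Define $\mathcal Q$ in the same way from $Q$.
Between two objects of $\mathcal P$ there are no nonzero morphisms of nonzero degree.
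So $\mathcal P$ has discrete mapping spaces, and is equivalent to an ordinary category.
The same holds for $\mathcal Q$.

Both categories are $R$-linear, so $G\subseteq R^\times$ acts on their identity functors.
As they are ordinary categories, these actions are homotopy coherent.
Thus $\map(A,B)$, for $A\in\mathcal P$ and $B\in\mathcal Q$, is a spectrum with a $G$-action by conjugation, functorially in $A$ and $B$.

By Lemma~\ref{lem_koszul}(3), its homotopy groups lie in degrees $0,4,8$, and the left and right actions of $R$ on them agree.
So conjugation is trivial on homotopy groups, and Lemma~\ref{lem_hfp} applies.
By naturality, the resulting operation $\delta$ is linear over $\End(B)$.
In particular, for each $i\in I$ it is a $K$-twist $D_i$ on $N^i$, because
\[
\pi_*\map(P^{(i)},Q^{(i)})=K\otimes N^i.
\]

\begin{lemma}\label{lem_rigid}
If $i$ is rigid, then $D_i$ is nondegenerate.
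\end{lemma}

\begin{proof}
We omit the superscript $(i)$.
Since $BG$ is a finite complex, the homotopy orbits $(P_R)_{hG}$ exist in $\cC$ and lie in $\thick(P_R)$.
As $R=k[G]$, we have
\[
\pi_*\map(P_R,(P_R)_{hG})=H_*(G;R)=k.
\]
The endomorphism spectrum of $P_R$ is the Eilenberg--Mac\,Lane ring spectrum of $R$, and $\map(P_R,-)$ embeds $\thick(P_R)$ fully faithfully into its modules.
A module with homotopy only in degree zero is determined by $\pi_0$.
Hence $(P_R)_{hG}\cong\bar P$.
After rescaling by an element of $k^\times$, this isomorphism respects the canonical maps from $P_R$.
Likewise $(Q_R)_{hG}\cong\bar Q$.

Put $Y=\map(P_R,Q_R)$, so that $\delta_Y$ is an $R$-twist on $N^\pm$.
Put $\bar Y=\map(P_R,\bar Q)$, with $G$ acting through $P_R$ only.
The map $Q_R\to(Q_R)_{hG}$ is equivariant for the trivial action on its target, so it induces a $G$-map $Y\to\bar Y$.
We have
\[
\pi_*\bar Y=H_*(G;R\otimes N^\pm)=N^\pm,
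\]
and $\pi_*Y\to\pi_*\bar Y$ is the augmentation.
So $\delta_{\bar Y}$ is the reduction of $\delta_Y$ modulo the augmentation ideal.

Now $\bar Y^{hG}=\map(\bar P,\bar Q)$.
By Lemma~\ref{lem_detect}, the map $\pi_{4j}(\bar Y^{hG})\to\pi_{4j}\bar Y$ is zero.
By Lemma~\ref{lem_hfp}(2), the map $\delta_{\bar Y}:N^\pm_j\to W\otimes N^\pm_{j+1}$ is injective.
Both spaces have dimension $r$.
Hence $\delta_Y$ is given by an $r\times r$ matrix over $R$ with nonzero determinant.

The morphisms $P_K\to P_R$ and $Q_R\to Q_K$ given by $1\in K$ induce a $G$-map $Y\to\map(P_K,Q_K)$.
On homotopy groups it is the inclusion $R\otimes N^\pm\to K\otimes N^\pm$.
So $D_i$ is given by the same matrix, which is invertible over $K$.
\end{proof}

\begin{proposition}\label{prop_obstruction}
If $\cT(\Gamma)$ is topological, then $\Gamma$ has a transversal.
\end{proposition}

\begin{proof}
Put $\Pi=\pi_*\map(\Delta P,\Delta Q)$, with its operation $\delta$.
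By the definition of the gluing,
\[
\Pi=\Bigl\{\gamma\in(K\otimes N)\times\prod_{i\in I}(K\otimes N^i)\ \Bigm|\ \gamma_i=\pi_i\gamma_\infty\text{ for almost all }i\Bigr\}.
\]
The ring $\End(\Delta Q)$ consists of the almost constant families of elements of $K$, and $\delta$ is linear over it.

Suppose that $\gamma_\infty=0$.
Then $\gamma$ is supported on a small subset of $I$.
So $\gamma=e\gamma$ for an idempotent $e\in\End(\Delta Q)$ with $e_\infty=0$.
Hence $\delta\gamma=e\,\delta\gamma$, and $(\delta\gamma)_\infty=0$.
It follows that $\delta$ descends along the surjection $\gamma\mapsto\gamma_\infty$ to a $K$-linear operation $D$ on $K\otimes N$.
By Lemma~\ref{lem_hfp}(1), $D$ is a $K$-twist.

Naturality for $P^{(i)}\to\Delta P$ and $\Delta Q\to Q^{(i)}$ gives $(\delta\gamma)_i=D_i\gamma_i$ for every $i$.
Apply this to $\gamma=(u,(\pi_iu)_i)$, where $u\in K\otimes N$.
Since $\delta\gamma$ lies in $W\otimes\Pi$, we obtain
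\begin{equation}\label{eq_almost}
D_i\pi_iu=\pi_iDu\qquad\text{for almost all }i\in I.
\end{equation}

Fix $\xi\in\Xi$.
The set $\{\xi\}\times\theta$ is not small.
So for any finitely many vectors $u$ it contains an index $i$ at which \eqref{eq_almost} holds for all of them.
Taking $u\in Z_\xi$ shows that $Z_\xi$ is stable.
For $\xi=\pm$, taking lifts of a basis of $N^\pm$ shows that the $K$-twist induced on $N^\pm$ equals $D_i$ for some rigid $i$.
It is nondegenerate by Lemma~\ref{lem_rigid}.
Now Proposition~\ref{prop_encoding}(2) gives a transversal.
\end{proof}

Propositions~\ref{prop_algebraic}, \ref{prop_local} and~\ref{prop_obstruction}, together with (\ref{F2}), prove parts (\ref{main_equiv}) and (\ref{main_local}) of the Main Theorem.

\subsection{Subgraphs, and a classical generator}\label{subsec_subgraphs}

From now on $\theta=\aleph_0$.

\begin{proof}[Proof of part \textup{(\ref{main_finitary})} of the Main Theorem]
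Let $\Gamma'\subseteq\Gamma$, and mark its data with a prime.
By construction $N'\subseteq N$ and $\Xi'\subseteq\Xi$.
For $\xi\in\Xi'$ we have $Z'_\xi=Z_\xi\cap N'$.
So $N'/Z'_\xi\to N/Z_\xi$ is injective, and it is the identity for $\xi=\pm$.

An injection of graded vector spaces has a retraction.
By Proposition~\ref{prop_core}, the induced functor on $\cH$ therefore has a triangle functor as a strict left inverse.
So it is injective on objects and morphisms, and it reflects distinguished triangles.

Define $\cT(\Gamma')\to\cT(\Gamma)$ by these functors at $\infty$ and on $I'$, using the identity of $\cT_\pm$ at rigid indices.
At an index $i\notin I'$, take $\Phi_i$ of the component at $\infty$.
This functor identifies $\cT(\Gamma')$ with a triangulated subcategory, compatibly with further inclusions.

An object or morphism of $\cT(\Gamma)$ is determined by its component at $\infty$ and finitely many other components.
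Each of these is represented by finite matrices, which involve finitely many basis vectors of $N$.
So it comes from a finite subgraph.
The same description shows that $\cT(\Gamma')$ has cardinality $|k|+\aleph_0$ when $\Gamma'$ is finite.
\end{proof}

\begin{proof}[Construction of $\cT^\sharp(\Gamma)$]
In Definition~\ref{def_T}, replace $\cT_\infty$ by $\cH(N)\times H^0\Tw(k)$.
Replace $\Phi_i$ by the functor which sends $(A,U)$ to
\[
\Phi_iA\oplus(U\otimes P_R)\oplus(U\otimes Q_R)
\]
if $i$ is rigid, and to $\Phi_iA$ otherwise.
Let $\cT^\sharp(\Gamma)$ be the gluing.
It contains $\cT(\Gamma)$ as the full triangulated subcategory where $U=0$.
The added summands are given by dg functors, so the proof of Proposition~\ref{prop_algebraic} applies to $\cT^\sharp(\Gamma)$.
This gives (\ref{main_equiv}), and the proof of (\ref{main_finitary}) is unchanged.

The object $(P\oplus Q,k)$ generates the new $\cT_\infty$, and its image generates each $\cT_i$.
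Put $\Omega=\Delta(P\oplus Q,k)$.
Then $\thick(\Omega)$ contains the image of $\Delta$.
It also contains every $B^{(i)}$, since $(\Omega_i)^{(i)}$ is a summand of $\Omega$.
Any object $A$ is the direct sum of a summand of $\Delta A_\infty$ and finitely many objects $A_i^{(i)}$.
So $\Omega$ is a classical generator.
\end{proof}

\section{Proofs of the corollaries}\label{sec_cor}

Let $k$ be countable and $\theta=\aleph_0$.
We regard a $k$-linear triangulated category as a structure on its set of morphisms, in a countable language.
The language has symbols for composition, the linear structure, the shift and the distinguished triangles.

\subsection{Countable categories}

The triangulated categories with underlying set $\mathbb N$ form a Borel subset of the Polish space of all such structures.
A subset is \emph{complete analytic} if it is analytic and every analytic subset of a Polish space is its preimage under a Borel map.
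The set of trees on $\mathbb N$ with an infinite branch is complete analytic, and in particular is not Borel \cite[\S27.A]{Kechris}.

\begin{proof}[Proof of Corollary~\ref{cor_analytic}]
Consider a category $\cT$ together with a pretriangulated dg category $\cE$ and a triangle equivalence $\cT\to H^0\cE$.
These data are described by one sentence of $L_{\omega_1\omega}$ in a countable language.
The same holds for a stable quasi-category together with a fully faithful triangle functor from $\cT$ to its homotopy category.
By the downward L\"owenheim--Skolem theorem, if $\cT$ is countable and such data exist, then countable data exist.
So, using (\ref{F3}), both sets are projections of Borel sets, and are analytic.

Let $\Gamma$ have the parts $X_n=\mathbb N^n$ for $n\in\mathbb N$, two sequences being adjacent if neither extends the other.
A tree $\sigma$ on $\mathbb N$ gives a subgraph $\Gamma_\sigma$ with parts $X_n\cap\sigma$.
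Its transversals are the infinite branches of $\sigma$.

The category $\cT(\Gamma)$ is countable; fix an enumeration of it.
Each $\cT(\Gamma_\sigma)$ is an infinite substructure.
By part (\ref{main_finitary}) of the Main Theorem, a given element lies in $\cT(\Gamma_\sigma)$ exactly when it lies in $\cT(\Gamma')$ for some finite $\Gamma'\subseteq\Gamma_\sigma$.
This is an open condition on $\sigma$.
Enumerating $\cT(\Gamma_\sigma)$ in increasing order therefore gives a Borel map $\sigma\mapsto\cT(\Gamma_\sigma)$.

By part (\ref{main_equiv}), the algebraic categories and the topological categories have the same preimage, namely the set of trees with an infinite branch.
So both sets are complete analytic.

Finally, let a Borel set contain all algebraic categories.
Its preimage is Borel and contains all trees with an infinite branch.
It must then also contain a tree $\sigma$ without one.
The category $\cT(\Gamma_\sigma)$ is $\aleph_0$-dg enhanced and not topological.
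The same argument applies to $\cT^\sharp$.
\end{proof}

\subsection{The local-to-global principle}

Write $P_\kappa(A)$ for the set of subsets of $A$ of cardinality $<\kappa$.
A \emph{club} is a cofinal subset of $P_\kappa(A)$ which is closed under unions of chains of length $<\kappa$.
It is then closed under directed unions of fewer than $\kappa$ members.
If $A\subseteq A'$, the traces on $A$ of the members of a club in $P_\kappa(A')$ contain a club.
For these facts see \cite[Chapter~8]{Jech}.
Thus $\cT$ is $\kappa$-almost algebraic if some club in $P_\kappa(\cT)$ consists of algebraic triangulated subcategories.

The cardinal $\kappa$ is \emph{supercompact} if, for every $\lambda\geq\kappa$, there is a $\kappa$-complete normal fine ultrafilter on $P_\kappa(\lambda)$.
Equivalently, for every $\lambda\geq\kappa$ there is an elementary embedding $j$ of the universe into a transitive class $\mathcal M$ closed under $\lambda$-sequences, with critical point $\kappa$ and $j(\kappa)>\lambda$ \cite[Chapter~20]{Jech}.

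\begin{proof}[Proof of Corollary~\ref{cor_supercompact}]
(1)$\Rightarrow$(2).
Let $C\subseteq P_\kappa(\cT)$ be a club of algebraic subcategories.
Choose $j$ as above, with $\lambda\geq\kappa+|C|+|\cT|$.
We may assume that the underlying set of $k$ is contained in $\mathbb N$, so that $j(k)=k$.

For $c\in C$ we have $j(c)=j[c]$, the pointwise image.
So $j[\cT]$ is the union of the directed family $j[C]\subseteq j(C)$.
This family belongs to $\mathcal M$ and has size $<j(\kappa)$ there.
Hence $j[\cT]\in j(C)$, and $j[\cT]$ is algebraic in $\mathcal M$.
A dg enhancement in $\mathcal M$ is a dg enhancement, and $j$ is an isomorphism from $\cT$ onto $j[\cT]$.
So $\cT$ is algebraic.

(2)$\Rightarrow$(3) follows from (\ref{F2}).

(3)$\Rightarrow$(1).
Fix $\lambda\geq\kappa$, and let $S=\{y\in P_\kappa(\lambda)\mid0,1\in y\}$.
Let $V$ be the set of functions $F:S\to\lambda^n$, for any $n\geq1$, such that $F(y)\in y^n$ for all $y$.
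Let $X_F$ consist of the pairs $(F,A)$, where $A$ is a fibre of $F$ which is cofinal in $S$.
Two pairs are adjacent if their fibres are disjoint.
This defines a partitioned graph $\Gamma$.

We first show that $\cT=\cT(\Gamma)$ is $\kappa$-almost algebraic.
Take a large regular cardinal $\chi$.
Consider elementary submodels $M\prec H(\chi)$ with $|M|<\kappa$ and $M\cap\kappa\in\kappa$.
We require $M$ to contain $\kappa$, $\lambda$, $\Gamma$, $\cT$ and the map $\Gamma'\mapsto\cT(\Gamma')$ on finite subgraphs.
These models form a club.
Let $\Gamma_M$ be the subgraph of vertices and indices lying in $M$.
Then
\[
\cT\cap M=\cT(\Gamma_M).
\]
Indeed, by elementarity each element of $\cT\cap M$ comes from a finite subgraph which belongs to $M$.
Conversely, for finite $\Gamma'\subseteq\Gamma_M$ the countable set $\cT(\Gamma')$ belongs to $M$, and so is contained in $M$.

Put $y=M\cap\lambda\in S$.
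For $F\in V\cap M$, the value $F(y)$ lies in $M$.
So the fibre $A_F$ of $F$ through $y$ belongs to $M$.
If it were not cofinal, there would be $z\in S\cap M$ contained in no member of $A_F$.
But $|z|<\kappa$ and $M\cap\kappa\in\kappa$ imply $z\subseteq y$, a contradiction.
The fibres $A_F$ all contain $y$, so they form a transversal of $\Gamma_M$.
Hence $\cT\cap M$ is algebraic, and $\cT$ is $\kappa$-almost algebraic.

By (3), $\cT$ is topological.
By the Main Theorem, $\Gamma$ has a transversal, that is, a family $(A_F)_{F\in V}$ of pairwise intersecting cofinal fibres.
Let $\mathcal U$ consist of the subsets of $S$ which contain some $A_F$.

The fibre $A_{(F,F')}$ of the concatenated function meets $A_F$ and $A_{F'}$, so it is contained in both.
Thus $\mathcal U$ is a proper filter.
Characteristic functions belong to $V$, so $\mathcal U$ is an ultrafilter.
Its members are cofinal, so it contains $\{y\mid z\subseteq y\}$ for each $z\in P_\kappa(\lambda)$.
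In particular it is fine.
Every regressive function $F$ is constant on $A_F$, so $\mathcal U$ is normal.

Finally, let $(B_\nu)_{\nu<\mu}$ be a partition of $S$ with $\mu<\kappa$.
Put $F(y)=\nu$ if $\mu\subseteq y$ and $y\in B_\nu$, and put $F(y)=0$ if $\mu\not\subseteq y$.
Then $F\in V$, and the set $A_F\cap\{y\mid\mu\subseteq y\}\in\mathcal U$ lies in a single $B_\nu$.
So $\mathcal U$ is $\kappa$-complete.
As $\lambda$ was arbitrary, $\kappa$ is supercompact.
\end{proof}

\subsection{The continuum hypothesis}

\begin{proof}[Proof of Corollary~\ref{cor_CH}]
A transversal of the given graph is an injection $\mathbb R\to\omega_1$.
One exists exactly when the continuum hypothesis holds.
Apply part (\ref{main_equiv}) of the Main Theorem.
\end{proof}

\section*{Statement on the use of AI}

The results, proofs and text of this paper were produced by an AI system.
They have not been formally verified.

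\end{document}
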